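\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\R}{\mathbb R}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gp}{\mathfrak p}
\newcommand{\T}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\proof}{\noindent{\em Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\thm}[2]{\medskip\noindent{\bf #1} {\em #2}\medskip}

\title{The X-ray transform on closed manifolds of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1998 Croke and Sharafutdinov proved that on a closed manifold of negative curvature every symmetric tensor field with zero integrals over all closed geodesics is a symmetrized covariant derivative. We prove the same statement, in all degrees, for every closed locally symmetric manifold of nonpositive curvature and dimension at least two. More generally, we reduce the problem for closed manifolds of nonpositive curvature to the case of rank one.

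For irreducible locally symmetric manifolds of higher rank much less data is needed. It suffices to use the closed geodesics with directions in an arbitrarily small open cone. If the integrals over these geodesics depend only on the free homotopy class, then the field is a symmetrized covariant derivative plus a parallel field.
\end{abstract}

\section*{Introduction}

In 1998 Croke and Sharafutdinov \cite{CS} described the kernel of the X-ray transform on a closed manifold of negative curvature. A symmetric tensor field of any degree whose integrals over all closed geodesics vanish is the symmetrized covariant derivative of another field. This property is called {\em solenoidal injectivity}. In degree two it is the linearized form of rigidity of the length spectrum, and it was in this role that Guillemin and Kazhdan \cite{GK1,GK2} studied it. Later work on closed manifolds has mostly concerned Anosov geodesic flows \cite{DS1,PSU,CL}. Outside that class the kernel has been found for flat tori \cite{Mi,I} and for certain symmetric spaces of compact type \cite{GG,EG}.

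Our aim is to extend the theorem of Croke and Sharafutdinov to manifolds of nonpositive curvature and higher rank, such as the compact quotients of $SL_n(\R)/SO_n$ for $n\geq 3$. To our knowledge this case has been open. The proofs in negative curvature begin with the Liv\v sic theorem, which solves the transport equation on the unit tangent bundle. In higher rank the geodesic flow is neither hyperbolic nor topologically transitive, so that theorem does not apply.

We obtain the solution in another way. Closed flats turn the integral conditions into differential equations along flats. These equations can be studied in one irreducible unitary representation at a time, where the transport equation becomes a problem of dividing a polynomial by a linear form. We divide on a Cartan subspace and then extend the quotient by equivariance.

The first main result is Theorem $\rm A_s$. It concerns irreducible locally symmetric manifolds of higher rank, and is stronger than solenoidal injectivity in two ways. The directions of the geodesics may be restricted to any open cone, and the integrals need only be constant on free homotopy classes. As a consequence, these metrics are rigid to first order among metrics without conjugate points.

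The second main result is Theorem $\rm A_n$. It says that a closed manifold of nonpositive curvature is solenoidally injective as soon as its factors of rank one are. This settles the problem for all closed locally symmetric manifolds of nonpositive curvature. We do not settle it for general manifolds of rank one whose curvature vanishes somewhere.

The closest earlier work is that of Katok and Spatzier \cite{KS} on cocycles over Weyl chamber flows. In degree one our division step is a form of their cocycle rigidity theorem. The use of matrix coefficient decay and of contraction along root subgroups is taken from them. Restriction to flats is a basic device of Gasqui and Goldschmidt \cite{GG}. The argument by which a solution of the transport equation is cut down to finite degree follows Paternain, Salo and Uhlmann \cite{PSU}.

Section 1 recalls the cases of negative and of zero curvature, in the form in which we use them. Section 2 is the central part of the paper and contains Theorem $\rm A_s$. Section 3 treats products and torus bundles and proves Theorem $\rm A_n$.

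\section{The X-ray transform}

This section collects the facts which serve as a model for the higher rank case.

\subsection{Notation}

Let $M$ be a closed connected Riemannian manifold of dimension $d$. Denote by $\T^k(M)$ the space of smooth complex symmetric tensor fields of degree $k$, and put $\T^{-1}(M)=0$. We regard such a field as a function on $TM$ which is a homogeneous polynomial on each fibre. The generator $X$ of the geodesic flow maps $\T^{k-1}(M)$ to $\T^k(M)$, and there it is the symmetrized covariant derivative.

Fields of the form $Xu$ are called {\em potential}. Fields which are $L^2$-orthogonal to all potential fields, or equivalently are divergence free, are called {\em solenoidal}. The operator $X^*X$ is elliptic, so $\T^k(M)$ is the topological direct sum of these two closed subspaces (see \cite{CS}). Parallel fields are solenoidal.

By a closed geodesic we mean a nonconstant geodesic $\gamma:\R/\mathbb Z\to M$. The X-ray transform of $f\in\T^k(M)$ is
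$$
If(\gamma)=\int_0^1 f(\dot\gamma(t))\,dt .
$$
We say that $f$ has {\em zero energy} if $If=0$. Every potential field has zero energy. We call $M$ {\em solenoidally injective} if the converse holds in all degrees $k\geq0$. Equivalently, every solenoidal field of zero energy vanishes. Both of these conditions on a field lift to finite covers. Hence $M$ is solenoidally injective if some finite cover of $M$ is.

If the curvature is nonpositive, the {\em rank} of $M$ is the least dimension of the space of parallel Jacobi fields along a geodesic.

\subsection{Negative curvature}

We begin with the theorem which we wish to generalize.

\thm{Theorem A (\cite{CS}).}{A closed manifold of negative sectional curvature is solenoidally injective.}

Its proof has two steps. The Liv\v sic theorem gives a solution of $Xu=f$ on the unit tangent bundle $SM$, and an energy identity shows that $u$ is a tensor field. The second step survives in nonpositive curvature, as we now recall.

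Let $\Omega_m$ be the space of smooth functions on $SM$ which are spherical harmonics of degree $m$ on each fibre. Restriction to $SM$ identifies $\T^k(M)$ with $\Omega_k\oplus\Omega_{k-2}\oplus\cdots$. One has $X=X_++X_-$ with $X_\pm\Omega_m\subset\Omega_{m\pm1}$. Let $\nabla^h$ be the part of the horizontal gradient orthogonal to $X$.

\thm{Theorem B (\cite{GK2}; \cite{PSU}, Section 3).}{Suppose that $d\geq2$ and that $M$ has nonpositive sectional curvature. Then for $u\in\Omega_m$
$$
(2m+d-3)\|X_-u\|^2+\|\nabla^hu\|^2\leq(2m+d-1)\|X_+u\|^2 .
$$}

In the next two lemmas $M$ is as in Theorem B.

\begin{lemma}\label{finite}
Let $f\in\T^k(M)$ with $k\geq1$. Suppose that $Xu=f$ in the sense of distributions, where $u=\sum_m u_m\in L^2(SM)$, $u_m\in\Omega_m$ and $\sum_m\|X_+u_m\|^2<\infty$. Then $f$ is potential.
\end{lemma}

\proof Put $b_m=\|X_+u_m\|^2$. For $m\geq k+2$ the component of degree $m-1$ of the equation reads $X_+u_{m-2}+X_-u_m=0$. By Theorem B,
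$$
b_m\geq\frac{2m+d-3}{2m+d-1}\,b_{m-2}\geq\frac{m-2}{m}\,b_{m-2}.
$$
Thus $mb_m$ is nondecreasing on each parity class of integers $m\geq k$. Since $\sum b_m$ converges, $b_m=0$ for all $m\geq k$. Theorem B then gives $X_-u_m=0$ for these $m$, and so $f=X\sum_{m<k}u_m$. Comparing parities, we get $f=X(u_{k-1}+u_{k-3}+\cdots)$. \qed

\begin{lemma}[see \cite{DS2}]\label{killing}
If $u\in\T^k(M)$ and $Xu=0$, then $u$ is parallel.
\end{lemma}

\proof This is clear for $k=0$. For $k\geq1$ the top component $u_k$ satisfies $X_+u_k=0$. By Theorem B all its horizontal derivatives vanish, so it is parallel. Subtract it and use induction. \qed

\subsection{Flat tori}

On a flat torus the X-ray transform is computed by Fourier series \cite{Mi,I}. We need a version with restricted directions.

Let $\Lambda\subset\R^n$ be a lattice, $n\geq2$, and let $\Lambda^*$ be the set of linear forms $\xi$ with $\xi(\Lambda)\subset2\pi\mathbb Z$. The value of a field $f$ on $\R^n/\Lambda$ at the point $H$ and the tangent vector $a$ is
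$$
f(H;a)=\sum_{\xi\in\Lambda^*}\hat f(\xi;a)e^{i\xi(H)},
$$
where $\hat f(\xi;a)$ is a polynomial in $a$. For a nonempty open cone $C\subset\R^n$ put
$$
C^\perp=\{\xi\neq0:\ \ker\xi\cap C\neq\emptyset\}.
$$
This set is nonempty because $n\geq2$. It is open because each of its elements takes both signs on some ball contained in $C$.

\begin{lemma}\label{torus}
Suppose that for every nonzero $\lambda\in\Lambda\cap C$ the integral $\int_0^1f(H+t\lambda;\lambda)\,dt$ is independent of $H$. Then $\hat f(\xi;\cdot)$ vanishes on $\ker\xi$ for every $\xi\in\Lambda^*\cap C^\perp$. If all these integrals are zero, then also $\hat f(0;\cdot)=0$.
\end{lemma}

\proof The integral equals $\sum_{\xi(\lambda)=0}\hat f(\xi;\lambda)e^{i\xi(H)}$. Hence $\hat f(\xi;\lambda)=0$ whenever $\xi\neq0$ and $\xi(\lambda)=0$. For $\xi\in\Lambda^*\cap C^\perp$ the hyperplane $\ker\xi$ is spanned by lattice vectors and meets $C$. So the nonzero points of $\Lambda\cap C\cap\ker\xi$ are Zariski dense in it, and the first assertion follows. The second one follows in the same way from the Zariski density of $\Lambda\cap C$ in $\R^n$. \qed

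\section{Locally symmetric manifolds of higher rank}

Throughout this section $M$ is a closed locally symmetric manifold of noncompact type and of rank $r\geq2$. We assume that $M$ is {\em irreducible}, that is, no finite cover of $M$ is a Riemannian product.

\subsection{Tensor fields and unitary representations}

Fix a nonempty open set $\cU\subset TM$ which is stable under positive dilations and under parallel transport. Such sets correspond to open cones of directions in a Weyl chamber, and these cones may be arbitrarily narrow. The counterpart of Theorem A is the following.

\thm{Theorem $\bf A_s$.}{For $f\in\T^k(M)$, $k\geq0$, the following conditions are equivalent.

{\rm(i)} $If(\gamma)=If(\gamma')$ for any two freely homotopic closed geodesics with velocities in $\cU$.

{\rm(ii)} $f$ is the sum of a potential field and a parallel field.

\noindent If $If(\gamma)=0$ for all closed geodesics with velocities in $\cU$, then $f$ is potential. In particular, $M$ is solenoidally injective.}

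Freely homotopic closed geodesics have lifts which bound a flat strip, so (ii) implies (i). The remaining assertions are proved in Sections 2.2 and 2.3.

\begin{remark}{\rm
The assumptions on $M$ are needed. In negative curvature condition (i) is empty. On a product it holds for every field of positive degree pulled back from a negatively curved factor. On a flat torus the function $e^{i\xi}$, $\xi\neq0$, has zero integrals in all directions outside $\ker\xi$, so a narrow cone is not enough.}
\end{remark}

We have to show that a solenoidal field satisfying (i) is parallel, and that it is zero if the integrals vanish. This may be checked on a finite cover. So we assume that $M=\Gamma\backslash G/K$. Here $G$ is a connected semisimple group with trivial centre and no compact factors, $K$ is a maximal compact subgroup, and $\Gamma$ is a torsion-free irreducible cocompact lattice.

Let $\mathfrak g=\mathfrak k\oplus\gp$ be the Cartan decomposition. Let $\ga\subset\gp$ be a maximal abelian subspace, $A=\exp\ga$, and $L$ the centralizer of $\ga$ in $K$. Choose an orthonormal basis $H_1,\dots,H_r$ of $\ga$, and use it to identify $\ga$ and $\ga^*$ with $\R^r$. The holonomy group of $G/K$ is $K$. Therefore $\cU$ corresponds to a $K$-stable open cone in $\gp$, which meets $\ga$ in a nonempty open cone $C$.

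Put $Y=\Gamma\backslash G$. Let $\pi$ denote the action of $G$ and of $\mathfrak g$ on functions on $Y$ by right translations. A field $f\in\T^k(M)$ is the same as a homogeneous polynomial map of degree $k$
$$
F:\gp\to C^\infty(Y),\qquad F({\rm Ad}(\kappa)x)=\pi(\kappa)F(x),\quad\kappa\in K.
$$
Namely, $F(x)(y)$ is the value of $f$ on the initial velocity of the geodesic $ye^{tx}K$. The field $Xf$ corresponds to the map $x\mapsto\pi(x)F(x)$.

We shall use two known results. Call $y\in Y$ {\em periodic} if the orbit $yAL$ is compact. In that case $\Lambda_y=\{\lambda\in\ga:ye^\lambda\in yL\}$ is a lattice in $\ga$. The map $H\mapsto ye^HK$ is then a totally geodesic immersion of the flat torus $\ga/\Lambda_y$ into $M$.

\thm{Theorem C (\cite{Ms}, Lemma 8.3).}{The periodic points are dense in $Y$.}

The orthogonal complement of the constants in $L^2(Y)$ is a Hilbert sum of irreducible subspaces. Let $V$ be one of them. Its $K$-finite vectors are smooth functions, and they form a dense $\mathfrak g$-stable subspace. Since $\Gamma$ is irreducible, every simple factor of $G$ acts nontrivially on $V$ \cite{Mo}.

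\thm{Theorem D (\cite{C,CHH}; see also \cite{KS}).}{Let $V$ be an irreducible unitary representation of $G$ on which every simple factor acts nontrivially. For any $K$-finite vectors $v,w\in V$ there are $c,\delta>0$ such that
$$
|(\pi(e^H)v,w)|\leq ce^{-\delta|H|},\qquad H\in\ga .
$$}

No uniformity in $V$ will be needed. By Theorem D the spectrum of $A$ in $V$ is absolutely continuous. Hence
$$
V=\int^\oplus_{\ga^*}V_\xi\,d\xi,\qquad v=(\hat v(\xi)),
$$
where $e^H$ acts on $V_\xi$ by $e^{i\xi(H)}$. In particular, $\pi(a)$ has zero kernel for every nonzero $a\in\ga$. The same then holds for every nonzero element of $\gp={\rm Ad}(K)\ga$.

For $K$-finite $v,w$ the function $(\hat v(\xi),\hat w(\xi))$ is, up to a constant factor, the Fourier transform of an exponentially decreasing function. So it agrees almost everywhere with a real analytic function on $\ga^*$. We always use this representative.

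Let $F_V$ be the composition of $F$ with the orthogonal projection onto $V$. The values of $F_V$ span a finite-dimensional $K$-stable space. They are therefore smooth functions, and $F_V$ defines a field $f_V\in\T^k(M)$. Clearly
\begin{equation}\label{proj}
\|f_V\|^2=(f,f_V).
\end{equation}

\subsection{The Saint-Venant equations}

Here we convert condition (i) into differential equations along flats.

Write the restriction of $F$ to $\ga$ as $F(a)=\sum_{|J|=k}a^JF_J$. The coefficients $F_J$ are $L$-invariant. For a real skew-symmetric $r\times r$ matrix $\sigma$ define commuting operators $\partial^\sigma_j=\sum_l\sigma_{jl}\pi(H_l)$, and put
$$
S_\sigma F=\sum_{|J|=k}(\partial^\sigma)^JF_J .
$$
In the Fourier picture, both on a torus $\ga/\Lambda_y$ and in a space $V$, this becomes
\begin{equation}\label{symbol}
\widehat{S_\sigma F}(\xi)=i^k\hat F(\xi;\sigma\xi).
\end{equation}
For $\xi\neq0$ the vectors $\sigma\xi$ fill the hyperplane $\ker\xi$ as $\sigma$ varies. The equations $S_\sigma F=0$ are a form of the classical Saint-Venant compatibility conditions, imposed on every flat.

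\begin{proposition}\label{SV}
If $f$ satisfies {\rm(i)}, then $S_\sigma F_V=0$ for all $\sigma$ and all $V$.
\end{proposition}

\proof Put $\psi=S_\sigma F$. Let $\varphi\in C_c^\infty(C^\perp)$, and let $\check\varphi$ be the Schwartz function on $\ga$ with $\int\check\varphi(H)e^{i\xi(H)}dH=\varphi(\xi)$. Consider the continuous function
$$
\psi_\varphi(y)=\int_\ga\check\varphi(H)\psi(ye^H)\,dH .
$$

Let $y$ be periodic and let $\lambda\in\Lambda_y\cap C$ be nonzero. As $H$ varies, the closed geodesics $t\mapsto ye^{H+t\lambda}K$ are freely homotopic, and their velocities lie in $\cU$. So Lemma \ref{torus} applies to the pullback of $f$ to $\ga/\Lambda_y$. By (\ref{symbol}), the Fourier coefficients of $H\mapsto\psi(ye^H)$ vanish at all frequencies in $C^\perp$. Hence $\psi_\varphi(y)=0$. By Theorem C, $\psi_\varphi=0$ on all of $Y$.

The projection of $\psi$ onto $V$ is the $K$-finite vector $v=S_\sigma F_V$. The projection of $\psi_\varphi$ has Fourier transform $\varphi\hat v$. Since $\varphi$ is arbitrary, $\|\hat v(\xi)\|^2$ vanishes on the nonempty open set $C^\perp$. This function is real analytic on $\ga^*$, so $v=0$. \qed

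\subsection{The division theorem}

We now solve the transport equation in a fixed space $V$. In Propositions \ref{div} and \ref{ext}, $F:\gp\to V$ is a $K$-equivariant homogeneous polynomial map of degree $k\geq1$ such that $S_\sigma F=0$ for all $\sigma$.

\begin{proposition}\label{div}
There is a homogeneous polynomial map $U:\ga\to V$ of degree $k-1$ such that $\pi(a)U(a)=F(a)$ for all $a\in\ga$. Its coefficients belong to the Sobolev space $H^1(Y)$.
\end{proposition}

\proof First we construct $U$. By (\ref{symbol}), for almost every $\xi$ we have $\hat F(\xi;\sigma\xi)=0$ for all rational $\sigma$, and hence for all $\sigma$. For such $\xi\neq0$ the polynomial $\hat F(\xi;\cdot)$ vanishes on $\ker\xi$. Therefore
$$
\hat F(\xi;a)=i\xi(a)\,\hat U(\xi;a)
$$
for a unique $V_\xi$-valued homogeneous polynomial $\hat U(\xi;\cdot)$ of degree $k-1$. This polynomial depends measurably on $\xi$. Equip polynomials with the $L^2$-norm on the unit sphere of $\ga$. By rotation invariance there is a constant $c$, depending only on $r$ and $k$, such that
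\begin{equation}\label{bound}
|\xi|\,\|\hat U(\xi;\cdot)\|\leq c\,\|\hat F(\xi;\cdot)\| .
\end{equation}

We claim that $\hat U$ is square integrable. The function $\rho(\xi;a)=\|\hat F(\xi;a)\|^2$ is analytic in $\xi$ and polynomial in $a$. The equality $\rho(\xi;\sigma\xi)=0$ holds for almost all $\xi$, and so for all $\xi$. Let $a\in\ga$. Since $r\geq2$, there is $\xi\neq0$ with $\xi(a)=0$. Then $\rho(t\xi;a)=0$ for $t\neq0$, and by continuity $\rho(0;a)=0$.

Thus $\|\hat F(\xi;\cdot)\|^2$ is an integrable smooth function of $\xi$ which is $O(|\xi|)$ at the origin. The function $|\xi|^{-1}$ is locally integrable on $\R^r$ for $r\geq2$. The claim now follows from (\ref{bound}).

So $\hat U$ defines a polynomial map $U:\ga\to V$. By (\ref{bound}) its coefficients lie in the domain of $\pi(H)$ for every $H\in\ga$, and $\pi(a)U(a)=F(a)$. For $a\neq0$ this equation has at most one solution, so $U(a)$ is $L$-invariant.

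It remains to differentiate along the restricted root spaces. Let $a$ be regular, let $\alpha$ be a restricted root, and let $Z\in\mathfrak g_\alpha$. Suppose that $\alpha(a)>0$. We have
$$
U(a)=\pi(e^{Ta})U(a)-\int_0^T\pi(e^{ta})F(a)\,dt,
\qquad
e^{sZ}e^{ta}=e^{ta}\exp\big(se^{-t\alpha(a)}Z\big).
$$
Apply $\pi(e^{sZ})-1$ to the first identity and let $T\to+\infty$. The term outside the integral has the norm of $\big(\pi(\exp(se^{-T\alpha(a)}Z))-1\big)U(a)$, which tends to zero by strong continuity. Hence
$$
\|\pi(e^{sZ})U(a)-U(a)\|\leq\int_0^\infty|s|\,e^{-t\alpha(a)}\|\pi(Z)F(a)\|\,dt
=\frac{|s|\,\|\pi(Z)F(a)\|}{\alpha(a)} .
$$
It follows that the derivative of $U(a)$ along $Z$ lies in $L^2(Y)$. If $\alpha(a)<0$, we let $T\to-\infty$ instead.

The Lie algebra of $L$, the space $\ga$ and the root spaces together span $\mathfrak g$. So $U(a)\in H^1(Y)$ for every regular $a$. The coefficients of $U$ are linear combinations of its values at regular points, and they lie in $H^1(Y)$ as well. \qed

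A polynomial on $\ga$ need not extend to an equivariant polynomial on $\gp$. For this reason we first extend $U$ as a function, and then apply Lemma \ref{finite}.

\begin{proposition}\label{ext}
The field $f$ defined by $F$ is potential.
\end{proposition}

\proof Let $S$ be the unit sphere of $\gp$. For $x={\rm Ad}(\kappa)a\in S$ with $\kappa\in K$ and $a\in\ga$, put $u(x)=\pi(\kappa)U(a)$. This vector solves $\pi(x)u(x)=F(x)$. Since $\pi(x)$ has zero kernel, $u(x)$ does not depend on the choice of $\kappa$ and $a$.

The map $u:S\to V$ is continuous and $K$-equivariant. It therefore defines an element of $L^2(SM)$, where $SM=(Y\times S)/K$, and $Xu=f$.

Expand $u=\sum_m u_m$ in spherical harmonics on $S$. Each $u_m$ is an equivariant polynomial map with values in $V$. Its values are $K$-finite, so $u_m\in\Omega_m$.

Let $x_1,\dots,x_d$ be an orthonormal basis of $\gp$. Then
$$
\sum_j\|\pi(x_j)u(x)\|^2=\sum_j\|\pi(x_j)U(a)\|^2 ,
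$$
and by Proposition \ref{div} this is bounded on $S$. The operators $\pi(x_j)$ act on $Y$, so they commute with the harmonic expansion on $S$. Moreover, $Xu_m=\sum_j(x,x_j)\pi(x_j)u_m$. Taking norms in $L^2(Y\times S)$ and using the Cauchy--Schwarz inequality, we obtain
$$
\sum_m\|X_+u_m\|^2\leq\sum_m\|Xu_m\|^2\leq\sum_m\sum_j\|\pi(x_j)u_m\|^2=\sum_j\|\pi(x_j)u\|^2<\infty .
$$
Now Lemma \ref{finite} applies. \qed

\noindent{\em Proof of Theorem $A_s$.} Let $f$ be solenoidal and satisfy (i). By Proposition \ref{SV}, $S_\sigma F_V=0$ for every $V$. If $k=0$, this says that $f_V=0$. If $k\geq1$, then $f_V$ is potential by Proposition \ref{ext}, and (\ref{proj}) again gives $f_V=0$.

Hence the values of $F$ are constant functions on $Y$. In other words, $F$ is a $K$-invariant polynomial on $\gp$, and $f$ is parallel.

Suppose in addition that the integrals over closed geodesics with velocities in $\cU$ vanish. Take a periodic point $y$. Then $F(\lambda)=0$ for all nonzero $\lambda\in\Lambda_y\cap C$. So $F$ vanishes on $\ga$, and therefore on $\gp$. \qed

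\subsection{Deformations without conjugate points}

By the rigidity theorem of Gromov and Eberlein, every metric of nonpositive curvature on $M$ is locally symmetric (see \cite{BGS}). Theorem $\rm A_s$ gives a first order version of this statement under a weaker assumption.

\begin{corollary}
Let $g_t$, $0\leq t<\varepsilon$, be a smooth family of metrics without conjugate points on $M$, where $g_0$ is the given locally symmetric metric. Then $h=\frac{d}{dt}g_t|_{t=0}$ is the sum of a Lie derivative of $g_0$ and a parallel field.
\end{corollary}

\proof As before, we may assume that $M=\Gamma\backslash G/K$. Take for $\cU$ the set of regular vectors, and let $\gamma$ be a closed geodesic of $g_0$ with regular velocity. A lift of $\gamma$ lies in a unique maximal flat, on which the corresponding element of $\Gamma$ acts by a translation.

The closed geodesics freely homotopic to $\gamma$ come from the translates of the lift inside this flat. They form a compact manifold $\mathcal Z$ in the loop space. Every periodic Jacobi field along $\gamma$ is parallel and tangent to the flat. Hence $\mathcal Z$ is a nondegenerate critical manifold of the energy $E_0(\gamma)=\int_0^1g_0(\dot\gamma,\dot\gamma)$.

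The Lyapunov--Schmidt reduction (\cite{AM}, Chapter 2) gives, for small $t$, smooth functions
$$
e_t=E_0+t\,Ih+o(t)
$$
on $\mathcal Z$. Their critical values are energies of closed $g_t$-geodesics in the same free homotopy class.

In the absence of conjugate points these geodesics lift to minimizing lines. So they all have the same length, namely the stable translation length of the deck transformation. Thus the maximum and the minimum of $e_t$ coincide, and $Ih$ is constant on $\mathcal Z$. This is condition (i) of Theorem $\rm A_s$. \qed

\section{Manifolds of nonpositive curvature}

In this section we pass from irreducible locally symmetric manifolds to arbitrary closed manifolds of nonpositive curvature.

\subsection{Reduction to rank one}

The rank rigidity theorem and the work of Eberlein give the following description of such manifolds.

\thm{Theorem E (\cite{B2,BS,E1,E2}; see also \cite{BE}).}{A closed manifold of nonpositive curvature has a finite Riemannian cover
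$$
M'=(T\times\widetilde N)/\pi_1(N),\qquad N=N_1\times\cdots\times N_s .
$$
Here $T$ is a flat torus on which $\pi_1(N)$ acts by translations. Each $N_i$ is a closed manifold of nonpositive curvature and dimension at least two. It either has rank one, or is an irreducible locally symmetric manifold of noncompact type and rank at least two. Either $T$ or $N$ may be a point.}

\thm{Theorem $\bf A_n$.}{Let $M$ be a closed manifold of nonpositive curvature with $\dim M\geq2$, and let $M'$ be a cover as in Theorem E. Suppose that every factor $N_i$ of rank one is solenoidally injective. Then $M$ is solenoidally injective.

In particular, this conclusion holds if the factors of rank one have negative curvature. It therefore holds for every closed locally symmetric manifold of nonpositive curvature and dimension at least two.}

The proof takes up the next two subsections. Call a closed manifold of nonpositive curvature and dimension at least two {\em admissible} if it is solenoidally injective and the velocities of its closed geodesics point in a dense set of directions in its unit tangent bundle.

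In rank one the density holds by \cite{B1}. For the other factors $N_i$ it follows from Theorem C. So, by Theorem $\rm A_s$, all the $N_i$ in Theorem $\rm A_n$ are admissible.

\subsection{Products}

Let $N$ be admissible, and put $\T(N)=\bigoplus_k\T^k(N)$. Write $\T(N)=\cP\oplus\T_0$, where $\cP$ consists of the parallel fields and $\T_0$ is its orthogonal complement. The operator $X$ annihilates $\cP$ and takes values in $\T_0$. By Lemma \ref{killing} it is injective on $\T_0$.

Let $\cS$ be the space of solenoidal fields in $\T_0$. Iterating the solenoidal decomposition gives
\begin{equation}\label{free}
\T_0=\bigoplus_{a\geq0}X^a\cS\cong\mathbb C[X]\otimes\cS .
\end{equation}
In each degree the sum is finite, and by the open mapping theorem the isomorphism is topological. So these decompositions can be applied in each variable separately to fields on a product.

\begin{proposition}\label{product}
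If $M_1$ and $M_2$ are admissible, then so is $M_1\times M_2$.
\end{proposition}

\proof Two closed geodesics $\gamma_1$ in $M_1$ and $\gamma_2$ in $M_2$ span an immersed flat torus $\gamma_1\times\gamma_2$. Closed geodesics are dense in each such torus, and hence in $M_1\times M_2$.

Let $f\in\T^k(M_1\times M_2)$ have zero energy. Decompose it by bidegree,
$$
f=\sum_{i+j=k}f_{ij},\qquad f_{ij}\in\T^i(M_1)\,\widehat\otimes\,\T^j(M_2).
$$
We have $X=X_1+X_2$, where $X_1$ and $X_2$ commute.

Apply Lemma \ref{torus} with $C=\R^2$ to the torus $\gamma_1\times\gamma_2$, parametrized by arc length. It shows that $\hat f(\xi;(\xi_2,-\xi_1))=0$ for all $\xi$, and that each $f_{ij}$ has mean zero over the torus. By density the first statement gives
\begin{equation}\label{SV2}
\sum_{i+j=k}(-1)^jX_1^jX_2^if_{ij}=0 .
\end{equation}

Consider first the component $f'$ of $f$ in $\T_0(M_1)\,\widehat\otimes\,\T_0(M_2)$. It satisfies (\ref{SV2}) by itself. By (\ref{free}) we can write uniquely
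$$
f'=\sum_{c,e}\ \sum_{a+b=k-c-e}X_1^aX_2^b\,s^{ce}_{ab},
\qquad s^{ce}_{ab}\in\cS^c(M_1)\,\widehat\otimes\,\cS^e(M_2).
$$
In these terms (\ref{SV2}) reads
$$
\sum_{c,e}(-1)^eX_1^{k-c}X_2^{k-e}\sum_{a+b=k-c-e}(-1)^bs^{ce}_{ab}=0 .
$$
By uniqueness each inner sum vanishes. This means that for each $(c,e)$ the homogeneous polynomial $\sum X_1^aX_2^bs^{ce}_{ab}$ in $X_1,X_2$ vanishes at $(1,-1)$. So it is divisible by $X_1+X_2$, and $f'$ is potential. Subtracting it, we may assume that $f'=0$.

Now fix a bidegree $(i,j)$. Let $p_\mu$ be a basis of $\cP^i(M_1)$ and $q_\nu$ a basis of $\cP^j(M_2)$. Then
$$
f_{ij}=p+\sum_\nu v_\nu q_\nu+\sum_\mu p_\mu w_\mu,
$$
where $p$ is parallel, $v_\nu\in\T_0^i(M_1)$ and $w_\mu\in\T_0^j(M_2)$.

Average $f_{ij}$ over a closed geodesic $\gamma_2$ of unit speed. The result is a field on $M_1$ of zero energy, and it equals $\sum_\nu q_\nu(\dot\gamma_2)v_\nu$ plus a parallel field. Since $M_1$ is admissible, this field is potential. In particular it lies in $\T_0$, so its parallel term is zero.

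The $q_\nu$ are linearly independent and the closed geodesics of $M_2$ are dense. So the vectors $(q_\nu(\dot\gamma_2))_\nu$ span the whole coordinate space. Therefore each $v_\nu$ is potential, say $v_\nu=X_1u_\nu$, and $\sum_\nu v_\nu q_\nu=X\sum_\nu u_\nu q_\nu$.

By symmetry, $\sum_\mu p_\mu w_\mu$ is potential too. Both sums have mean zero over every torus $\gamma_1\times\gamma_2$, so the same is true of $p$. As $p$ is constant on these tori, it vanishes by density. \qed

\subsection{Torus bundles}

It remains to take the Euclidean factor into account.

\begin{proposition}\label{bundle}
Let $M'=(T\times\widetilde N)/\pi_1(N)$, where $T$ is a flat torus of dimension $l\geq1$ on which $\pi_1(N)$ acts by translations. Suppose that $N$ is admissible, or that $N$ is a point and $l\geq2$. Then $M'$ is solenoidally injective.
\end{proposition}

\proof Write a tangent vector to $M'$ as $(z,v)$, with $z\in\R^l$ and $v\in TN$. The preimage of a closed geodesic of $N$ is an immersed flat torus of dimension $l+1$. If $N$ is a point, we use $T$ itself instead. In both cases the tangent vectors to these tori are dense in $TM'$.

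Let $f$ be solenoidal and of zero energy. The group $T$ acts on $M'$ by isometries. So the components $f_\eta$ of $f$ with respect to the characters $e^{i\eta}$ of $T$ are also solenoidal and of zero energy. It is enough to show that each of them is potential.

Suppose that $\eta\neq0$, and choose coordinates in which $\eta(z)=cz_1$. On fields of weight $\eta$ we have $X=icz_1+X_N$. Here $X_N$ differentiates along $\widetilde N$ and commutes with multiplication by $z_1$. Division with remainder in the variable $z_1$ gives
$$
f_\eta=Xu+w,
$$
where $u$ and $w$ have weight $\eta$ and $w$ does not depend on $z_1$.

The field $w$ has zero energy. On each of our tori its frequencies $\xi$ restrict to $\eta$ on $\R^l$. By Lemma \ref{torus}, $\hat w(\xi;\cdot)$ vanishes on $\ker\xi$. This hyperplane is complementary to the $z_1$-axis, and $\hat w(\xi;\cdot)$ does not depend on $z_1$. Hence $\hat w=0$, and $w=0$ by density.

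For $\eta=0$ write $f_0=\sum_Jz^Jf_J$, where the $f_J$ are fields on $N$. By Lemma \ref{torus} the zeroth Fourier coefficient of $f_0$ vanishes on each torus. If $N$ is a point, this says that $f_0=0$. Otherwise it says that every $f_J$ has zero energy on $N$. Then $f_J=X_Nu_J$, and $f_0=X\sum_Jz^Ju_J$. \qed

\noindent{\em Proof of Theorem $A_n$.} The factors $N_i$ are admissible. By Proposition \ref{product} so is $N$, unless it is a point. If $T$ is a point, then $M'=N$. Otherwise Proposition \ref{bundle} applies. In both cases $M'$ is solenoidally injective, and hence so is $M$.

The particular cases follow from Theorem A, since a locally symmetric factor $N_i$ of rank one has negative curvature. \qed

\end{document}
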